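\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\bA}{\mathbf A}

\title{\textbf{Non-Hyperbolic Chaotic Dynamics\\ in Every Unfolding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every unfolding of a quadratic homoclinic tangency on a surface contains a codimension-1 lamination of maps with a non-hyperbolic invariant Cantor set in which a Collet--Eckmann orbit is dense. No condition on the eigenvalues is needed. The leaves are $C^\infty$ graphs over the whole tangency locus, and each leaf is exactly the set along which its Cantor set can be continued. The Cantor sets can be made uniquely ergodic, or made the support of an ergodic measure of positive entropy.

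If the saddle contracts area, a generic map of every leaf has infinitely many sinks converging to the Cantor set. This removes the additional hypotheses from the theorems of Martens and Palmisano and strengthens their conclusions. We also disprove their conjecture that a transitive limit set of sinks contains a Collet--Eckmann point.
\end{abstract}

\section{Introduction}

A hyperbolic set survives every small perturbation. For a non-hyperbolic set, the natural question is along which deformations it survives. We study this question near a homoclinic tangency.

Let $F_w$, $w\in\mathcal P$, be a $C^\infty$ family of diffeomorphisms of a surface $\mathcal M$. We identify a parameter with its map. Let $A$ be a compact invariant set of $f=F_{w_0}$. A \emph{continuation} of $A$ over a set $W\ni w_0$ is a continuous map $W\times A\ni(w,x)\mapsto h_w(x)\in\mathcal M$ such that $h_{w_0}$ is the inclusion, every $h_w$ is injective, and $h_w\circ f=F_w\circ h_w$. A connected submanifold $\ell\ni w_0$ is the \emph{manifold of stability} of $A$ if $A$ has a continuation over $\ell$, and every connected set over which $A$ has a continuation lies in $\ell$.

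Our parameters are
$$w=(t,a)\in\mathcal P=T\times(-a_0,a_0),\qquad T=[-t_0,t_0]^d,\qquad d\ge0 .$$
The family is an \emph{unfolding} if it has a saddle fixed point $p(w)$ with a quadratic homoclinic tangency along $a=0$, which opens with non-zero speed in $a$; see Definition \ref{def:fold}. The eigenvalues of $p$ are denoted by $\lambda,\mu$, with $|\lambda|<1<|\mu|$.

Newhouse \cite{N1,N2} and Robinson \cite{R} showed that unfoldings with $|\lambda\mu|<1$ contain maps with infinitely many sinks. Benedicks, Martens and Palmisano \cite{BMP} constructed codimension-2 laminations along which such sinks persist. Period-doubling Cantor attractors persist in codimension one \cite{CLM}, and non-hyperbolic sets at the boundary of hyperbolicity were studied in \cite{CLR,HMS}.

The closest work is that of Martens and Palmisano \cite{MP}. They construct a codimension-1 lamination with $C^1$ leaves, along which a uniquely ergodic non-hyperbolic Cantor set persists. This set contains a dense Collet--Eckmann orbit, and each leaf contains a map whose sinks accumulate on it. They take $d=1$ and $t_0$ small, and assume
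\begin{equation}\label{eq:MP}
|\lambda||\mu|^3<1,\qquad \partial\mu/\partial t\neq0,
\end{equation}
together with a non-resonance condition and the presence of a suitably placed transversal homoclinic point. We remove all of these assumptions.

\paragraph{Theorem A.}
Every unfolding contains a lamination $\mathfrak L$, homeomorphic to $T\times\{0,1\}^{\mathbb N}$, whose maps $f$ have invariant Cantor sets $A(f)$ with the following properties.

\smallskip
\emph{(Structure and stability)}
\begin{itemize}
\item Each leaf is the graph of a $C^\infty$ function $\ell:T\to(-a_0,a_0)$. The set $A(f)$ depends continuously on $f\in\mathfrak L$.
\item The map $f$ is not expansive on $A(f)$. So $A(f)$ is not hyperbolic, nor conjugate to a hyperbolic set.
\item The leaf through $f$ is the manifold of stability of $A(f)$.
\end{itemize}

\emph{(Dynamical properties)} The set $A(f)$ contains $p$, a transversal homoclinic orbit and a dense orbit. Either of the following can be prescribed for the whole lamination.
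\begin{itemize}
\item[(U)] The only invariant probability measure on $A(f)$ is $\delta_p$.
\item[(E)] The set $A(f)$ is topologically mixing, has dense periodic points, and is the support of an ergodic hyperbolic measure of positive entropy.
\end{itemize}

In \cite{MP} the maximality of a leaf is expressed through a renormalization type. Here it concerns arbitrary continuations. The sets of \cite{MP} satisfy (U) and have zero entropy. Alternative (E) gives codimension-1 stability for non-hyperbolic sets which are chaotic in the measure-theoretic sense as well.

Following \cite{MP}, a point $x$ is \emph{Collet--Eckmann} if there are $C>0$, $\rho>1$ and a unit vector $v$ with $|Df^s_xv|\ge C\rho^s$ for all $s\geq0$.

\paragraph{Theorem B.}
Let $1<\rho<\min_t|\mu(t,0)|$. In both cases of Theorem A the lamination can be chosen so that each $A(f)$ contains a Collet--Eckmann point $c_f$ of rate $\rho$, with $C$ independent of $f$, and:
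\begin{itemize}
\item $\omega(c_f)=A(f)$;
\item $c_f$ is continuous in $f\in\mathfrak L$ and is preserved by the continuation along the leaves.
\end{itemize}

\paragraph{Theorem C.}
Suppose that $|\lambda\mu|<1$ along $a=0$. Then the lamination of Theorems A and B can be chosen so that every leaf has a dense $G_\delta$ subset of maps $f$ with sinks $p_g$, of periods tending to infinity, whose orbits converge to $A(f)$ in the Hausdorff metric. In particular,
$$\bigcap_n\overline{\bigcup_{g\ge n}\Orb(p_g)}=A(f).$$

\medskip
The range $|\lambda\mu|<1$ is optimal, because area-preserving and area-expanding unfoldings have no sinks. Nothing is assumed about the dependence on $t$, and $d=0$ is allowed. Since the maps of Theorem C are dense in $\mathfrak L$, the instability statement of \cite[Theorem A]{MP} also holds in this range. We do not claim that the individual sinks persist along a whole leaf, or that $\mathfrak L$ has positive measure.

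For example, the H\'enon family $(x,y)\mapsto(a-x^2+by,x)$ generically unfolds a quadratic homoclinic tangency of its fixed point in the first quadrant at $b=0.3$, $a=1.3924\ldots$; see \cite{AM}. There $|\lambda\mu|=0.3$ and $|\lambda||\mu|^3\approx1.10$. So our theorems apply near this classical parameter, where \eqref{eq:MP} fails.

Martens and Palmisano conjecture that, on a compact surface, a transitive set of the form $\bigcap_n\overline{\bigcup_{g\ge n}\Orb(p_g)}$, with $p_g$ sinks of unbounded period, contains a Collet--Eckmann point with dense orbit. Every dissipative unfolding on a compact surface contains a counterexample.

\paragraph{Theorem D.}
Every unfolding with $|\lambda\mu|<1$ contains a map $f$ with sinks whose orbits converge to a minimal Cantor set $A$ satisfying
$$\limsup_{s\to\infty}\frac1s\log\max_{x\in A}\|Df_x^s\|\le0 .$$
In particular, $A$ contains no Collet--Eckmann point.

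\bigskip
As in \cite{MP}, a leaf is a limit of loci of secondary tangencies. There, these loci and their angles with the sink strips are computed explicitly, and this is where \eqref{eq:MP} enters. We instead slide a tangency along the invariant laminations of a horseshoe which exists for all $t\in T$ at once. Two points then require work.

The first is to start the construction for arbitrary eigenvalues (Proposition \ref{prop:start}). The second is to make a tangency locus which is defined over all of $T$ pass through a sink region above a prescribed $t$ (Proposition \ref{prop:sink}). For this we use the thickness argument of Newhouse, in the form given by Palis and Takens \cite[Chapter 6]{PT}, and build a single horseshoe over all of $T$ which contains both $p$ and a thick set. The maximality of the leaves comes from expansiveness: a continuation which left its leaf would become hyperbolic.

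\section{Preliminaries}

Fix a complete Riemannian metric on $\mathcal M$. A \emph{graph} is a $C^\infty$ function $b:T\to(-a_0,a_0)$, identified with its graph in $\mathcal P$. Unless stated otherwise, graphs are compared in the $C^\infty$ topology and compact sets in the Hausdorff metric.

\subsection{Unfoldings}

\begin{defin}\label{def:fold}
Consider two $C^\infty$ families of embedded arcs, defined for $w$ near a graph $b$. Let $\Delta(s,t,a)$ be the signed distance from the point with parameter $s$ on the first arc to the second arc. The families have a \emph{fold} along $b$ if, for some continuous $s(t)$,
$$\Delta=\partial_s\Delta=0,\qquad\partial_s^2\Delta\ne0,\qquad\partial_a\Delta\ne0\qquad\text{at }(s(t),t,b(t)).$$
We denote a fold by its point of contact $q=q(t)$. A \emph{tangency} $(b,q)$ is a fold between arcs of $W^u(p)$ and $W^s(p)$. The family $F$ is an \emph{unfolding} if the graph $a=0$ carries a tangency.
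\end{defin}

By the implicit function theorem, $C^\infty$-close families of arcs have a unique nearby fold, along a nearby graph.

\subsection{Persistent sets}

Let $\mathcal S=C^0(T,\mathcal M)$ with the uniform metric. Its elements are called \emph{sections}. A graph $b$ acts on $\mathcal S$ by $(F_bx)(t)=F_{t,b(t)}(x(t))$. For a tangency put
$$O(q)=\{p\}\cup\{F_b^nq:n\in\mathbb Z\}\subset\mathcal S.$$

\begin{defin}
A \emph{persistent set} over $b$ is a compact, totally disconnected, $F_b$-invariant set $X\subset\mathcal S$ on which each evaluation $x\mapsto x(t)$ is injective. It is \emph{hyperbolic} if every fibre $X(t)$ is a hyperbolic set of saddle type. It is a \emph{horseshoe} if, in addition, it is conjugate to an infinite transitive subshift of finite type.
\end{defin}

Thus the fibres of a persistent set are continuations of one another. If the fibres are hyperbolic, injectivity is automatic: the set of $t$ where two sections agree is closed, and it is open by equicontinuity and expansiveness. The fibres of a horseshoe have local product structure, so they are basic sets.

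We use the following standard facts about a hyperbolic persistent set $H$ over $b$; see \cite{KH} and \cite[Appendix 1]{PT}, and \cite{Be} for the dependence on parameters. All constants are uniform, as $T$ is compact.
\begin{itemize}
\item Pseudo-orbits in $H(t)$ with small jumps are uniquely shadowed. For nearby maps, compact invariant sets in a small neighborhood of $H(t)$ are hyperbolic.
\item For $w=(t,a)$ near $b$ and $x\in H$, exactly one point $x(w)$ has an $F_w$-orbit which stays close to the orbit of $x(t)$. So $H$ continues to a hyperbolic persistent set over each nearby graph. We still call it $H$.
\item The arcs $W^{s}_{\rm loc}(x(w))$ and $W^{u}_{\rm loc}(x(w))$ form $C^\infty$ families in $w$. These families depend continuously on $x\in H$ in the $C^\infty$ topology.
\end{itemize}
The next lemma is a version with parameters of a theorem of Anosov \cite{An}.

\begin{lem}\label{lem:horse}
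Every neighborhood of an infinite, chain transitive, hyperbolic persistent set $H$ contains a horseshoe $\Lambda\supset H$.
\end{lem}

\begin{proof}
A fine clopen partition identifies $H$ with a subshift. Let $\Sigma$ be the subshift of finite type with the same words of length $2k+1$. It is transitive because $H$ is chain transitive. For $\omega\in\Sigma$ choose $x_j\in H$ with central word $\omega_{j-k}\dots\omega_{j+k}$. For large $k$, the sequence $(x_j(t))_j$ is a pseudo-orbit with small jumps, shadowed by a unique point $x_\omega(t)$. By uniqueness, $(\omega,t)\mapsto x_\omega(t)$ is continuous and equivariant. It is injective in $\omega$, because in each fibre the elements of the partition are a definite distance apart. Take $\Lambda=\{x_\omega\}$.
\end{proof}

\subsection{The orbit equation}\label{sec:orbit}

Fix a tangency $(b,q)$. In this subsection everything depends smoothly on $w$ near $b$, and $C^\infty$ convergence includes the derivatives in $w$. Linearization is replaced by Shilnikov's cross form, see \cite{GST}. We include its short proof.

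\begin{lem}\label{lem:cross}
There is a chart at $p$, containing $[-2,2]^2$, whose $x$- and $y$-axes are the local stable and unstable manifolds, with the following property. For large $n$ and $|x_0|,|y_n|\le1$, there is an orbit segment in the chart of the form
$$x_j=\lambda^jx_0e^{\phi_j},\qquad y_j=\mu^{j-n}y_ne^{\psi_j},\qquad 0\le j\le n,$$
with $\phi_0=\psi_n=0$. As functions of $(x_0,y_n,w)$, the exponents $\phi_j,\psi_j$ tend to zero in $C^\infty$ as $n\to\infty$, uniformly in $j$.
\end{lem}

\begin{proof}
After straightening the invariant manifolds, $F(x,y)=(\lambda xe^{\varphi_1},\mu ye^{\varphi_2})$ with $\varphi_i(0,0)=0$. Multiply the $i$-th coordinate by the exponential of
$$\sum_{j\ge0}\varphi_i(F^j(x,0))-\sum_{j\ge1}\varphi_i(F^{-j}(0,y)).$$
Both series converge in $C^\infty$. The new functions $\varphi_i$ vanish on both axes, so they are divisible by $xy$. Rescale the chart. The required segment is a solution of
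$$\phi_j=\sum_{0\le i<j}\varphi_1(x_i,y_i),\qquad\psi_j=-\sum_{j\le i<n}\varphi_2(x_i,y_i).$$
Each summand contains the factor $\lambda^i\mu^{i-n}$. So, on $|\phi_j|,|\psi_j|\le\frac12$ with the supremum norm, the right sides and their derivatives of any fixed order are exponentially small in $n$. The contraction principle concludes the proof.
\end{proof}

Choose even iterates $q^-=(0,y^-)$ and $q^+=F^N(q^-)=(x^+,0)$ of $q$, with $0<|y^-|,|x^+|<1$. Write $(\bar x,\bar y)=F^N(x,y)$. At $q^-$ we have $\partial_y\bar y=0$, hence $\partial_y\bar x\neq0$. So $(x,\bar x)$ are coordinates near $q^-$. Reversing the $y$-axis if necessary, the Morse lemma gives a coordinate $\eta=\eta(\bar x)$ with
$$\bar y=\hat a(w)+\eta^2+xD(x,\eta),\qquad D\ne0 .$$
The function $\hat a$ vanishes on $b$, and $\partial_a\hat a\ne0$. When working near a given tangency we use $\hat a$ as the parameter and call it $a$.

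Consider two consecutive passages from near $q^-$ to near $q^+$, with coordinates $(x,\eta)$ and $(x',\eta')$, separated by $n$ iterates in the chart. We call $n$ the \emph{return time}. The equation $x'=\lambda^n\bar x(\eta)e^{\phi_n}$, where $\phi_n$ is evaluated at $(\bar x(\eta),y(x',\eta'))$, determines $x'$ as a function of $(\eta,\eta')$. Put
$$u_n(\eta,\eta')=\mu^{-n}y(x',\eta')e^{\psi_0},\qquad v_n(\eta,\eta')=-x'D(x',\eta').$$
By Lemma \ref{lem:cross}, on a small square $|\eta|,|\eta'|\le\eta_*$ we have, in $C^\infty$,
\begin{equation}\label{eq:lim}
\mu^nu_n\to U(\eta')=y(0,\eta'),\qquad\lambda^{-n}v_n\to V(\eta,\eta')=-\bar x(\eta)D(0,\eta').
\end{equation}
The functions $U$, $U'$, $V$, $\partial_1V$ do not vanish. Passages $\eta_j$ with return times $n_j$ form an orbit when
\begin{equation}\label{eq:orbit}
a+\eta_j^2=v_{n_{j-1}}(\eta_{j-1},\eta_j)+u_{n_j}(\eta_j,\eta_{j+1}).
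\end{equation}
For a first passage, which starts on $W^u_{\rm loc}(p)$, the term $v$ is omitted. For a last passage, which ends on $W^s_{\rm loc}(p)$, the term $u$ is omitted.

Two observations will be used repeatedly. First, $(\eta_{j-1},\eta_j)$ are local coordinates at the $j$-th passage, and \eqref{eq:orbit} can be solved locally for $\eta_{j+1}$. So tangent vectors along an orbit correspond to solutions of the linearized equations. Second, if $a$ and all $\eta_j$ are small and all $n_j$ are large, the closure of the orbit is close to $O(q)(t)$. If the solution is continuous in $t$ and the $n_j$ do not depend on $t$, this closeness holds in $\mathcal S$.

\section{Existence of secondary tangencies}

Let $\Gamma^u$ and $\Gamma^s$ be an unstable and a stable branch of $p$, oriented away from $p$. Co-orient each of them towards the side on which the other leaves $p$, and call this its \emph{positive side}. The map $F^2$ preserves these data.

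\begin{defin}
A tangency between $\Gamma^u$ and $\Gamma^s$ is \emph{positive} if each of the two arcs lies locally on the positive side of the other. Two transversal homoclinic sections $h^\pm\in\Gamma^u\cap\Gamma^s$ are \emph{twins} if $\Gamma^u$ crosses $\Gamma^s$ in opposite directions at $h^+$ and $h^-$, and so does $\Gamma^s$ cross $\Gamma^u$.
\end{defin}

The two intersections created by opening a tangency are twins. In the chart of Subsection \ref{sec:orbit}, positivity means $y^->0$ and $x^+D<0$. Equivalently,
$$u_n>0\quad\text{and}\quad v_n>0\qquad\text{for large even }n.$$
The classification of tangencies by such signs goes back to Gavrilov and Shilnikov \cite{GS}.

\begin{lem}\label{lem:twins}
If $(b,q)$ is positive, there are twins $h_m^\pm$ over $b$ whose orbit closures tend to $O(q)$, and such that $\sup_j\dist(F_b^jh_m^+,F_b^jh_m^-)\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
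Take $a=0$ and two passages with a large even return time $m$. The function $\sqrt{u_m}$ is $C^2$-small, so $\eta_1=\sqrt{u_m(\eta_1,\eta_2)}$ has a $C^2$-small solution $\eta_1(\eta_2)$. It defines an arc of $W^u(p)$ near $q^+$ of height $\eta_2^2-v_m(\eta_1(\eta_2),\eta_2)$. This function is $C^2$-close to $\eta_2^2$ and negative at $0$. It has exactly two zeros, which are simple and tend to $0$. They give twins, and the remaining assertions follow from Lemma \ref{lem:cross}.
\end{proof}

\begin{prop}\label{prop:start}
For every tangency $(b,q)$ there is a tangency $(b',q')$ with twins over $b'$. One can take $b'$ arbitrarily $C^0$-close to $b$, and the orbit closures of $q'$ and of the twins arbitrarily close to $O(q)$.
\end{prop}

\begin{proof}
Take $n$ large and even, and write $u=u_n$, $v=v_n$. If $u,v>0$, apply Lemma \ref{lem:twins}. Otherwise it suffices to find a tangency along a graph in $\{a<0\}$, since the single passages $\eta=\pm\sqrt{-a}$ are twins there.

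Put $r_u=\mu(t,0)^{-n}$, $r_s=\lambda(t,0)^n$ and $r=r_u+r_s$. For $|a|\le1/n$, \eqref{eq:lim} gives
$$|u|\asymp|\partial_2u|\asymp r_u,\qquad|v|\asymp|\partial_1v|\asymp r_s .$$
The first derivatives of $u,v$ in $(\eta,\eta')$ are $O(r)$. Those of order at most two in $(\eta,\eta',a)$ are $O(n^2r)$.

\smallskip
\emph{The case $u,v<0$.} Take three passages $\eta_-,\eta_0,\eta_+$, both return times being $n$. Subtracting the middle equation \eqref{eq:orbit} from the other two, we get
\begin{equation}\label{eq:three}
\begin{aligned}
a&=-\eta_0^2+v(\eta_-,\eta_0)+u(\eta_0,\eta_+),\\
\eta_-^2&=\eta_0^2-v(\eta_-,\eta_0)+u(\eta_-,\eta_0)-u(\eta_0,\eta_+),\\
\eta_+^2&=\eta_0^2-u(\eta_0,\eta_+)+v(\eta_0,\eta_+)-v(\eta_-,\eta_0).
\end{aligned}
\end{equation}
Fix $t$ and $|\eta_0|\le r^{9/10}$. Prescribe the signs of $\eta_\pm$ by $\eta_+\partial_2u<0$ and $\eta_-\partial_1v<0$. With a small constant $c>0$, consider the box
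$$|a|\le1/n,\qquad\kappa_\pm\le|\eta_\pm|\le\eta_*,\qquad\kappa_-=r^{4/5}+c\sqrt{r_s},\quad\kappa_+=r^{4/5}+c\sqrt{r_u}.$$
On the face $|\eta_-|=\kappa_-$, the right side of the second equation is at least
$$c_1r_s+c_1r_u|\eta_+|-O(r\kappa_-)\ \ge\ c_1r_s+c_1c\,r_u^{3/2}-\kappa_-^2,$$
where $c_1>0$ does not depend on $c$. This exceeds $\kappa_-^2$ if $8c^2<c_1$ and $n$ is large, because $\kappa_-^2\le2r^{8/5}+2c^2r_s$ and $r_s+r_u^{3/2}\ge(r/2)^{3/2}$. On the face $|\eta_-|=\eta_*$ the left side is the larger one. The third equation is symmetric, and the first changes sign between $a=\pm1/n$. By the Poincar\'e--Miranda theorem there is a solution in the interior of the box.

The Jacobian of \eqref{eq:three} in $(a,\eta_-,\eta_+)$ is $\operatorname{diag}(1,2\eta_-,2\eta_+)+O(n^2r)$. It is strictly diagonally dominant on the convex box, with constant signs on the diagonal. So the solution is unique, and smooth in $(\eta_0,t)$. Differentiating twice in $\eta_0$ gives
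$$\eta_\pm'=O(r^{1/10}),\quad a'=-2\eta_0+O(n^2r),\quad\eta_\pm''=O(r^{-4/5}),\quad a''=-2+O(n^2r^{1/5}).$$
Hence $a(\eta_0)$ has a unique critical point in $|\eta_0|<r^{9/10}$, and it is non-degenerate. The critical value $b'(t)$ is smooth in $t$, and negative by the first equation.

This critical point is a fold. Indeed, eliminating $\eta_0$ and $\eta_+$ from \eqref{eq:orbit} leaves one equation $\Delta(\eta_-,a)=0$, where $\Delta$ is the height of an arc of $W^u(p)$ above $W^s_{\rm loc}(p)$. The system has full rank, so $\{\Delta=0\}$ is a regular level curve. On it, $a$ has a non-degenerate critical point. These are the conditions of Definition \ref{def:fold}. Finally, $a$ and $\eta_\pm^2$ are $O(r)$, which gives the closeness.

\smallskip
\emph{The other cases.} If $v<0<u$, omit the passage $\eta_+$. The third equation and the term $u(\eta_0,\eta_+)$ disappear from \eqref{eq:three}. The right side of the second equation is then at least $c_1r>\kappa_-^2$, and the rest is unchanged. If $u<0<v$, omit $\eta_-$.
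\end{proof}

\section{Graphs of secondary tangencies}\label{sec:slide}

Let $\Lambda$ be a horseshoe over $b$, and let $x_*,y_*\in\Lambda$. Suppose that arcs of $F^lW^u_{\rm loc}(x_*)$ and $F^{-l}W^s_{\rm loc}(y_*)$ have a fold $q$ along $b$. For $(x,y)\in\Lambda^2$ near $(x_*,y_*)$, the corresponding arcs of $F^lW^u_{\rm loc}(x)$ and $F^{-l}W^s_{\rm loc}(y)$ are $C^\infty$-close to these. So they have a fold $q_{xy}$ along a graph $b_{xy}$, both continuous in $(x,y)$. We call this \emph{sliding} the fold.

The orbit of $q_{xy}$ approaches $\Lambda$ in both time directions at a uniform rate. It therefore lies in any given neighborhood of $\Lambda\cup\Orb(q)$ once $(x,y)$ is close to $(x_*,y_*)$. If $x\in W^u(p)$ and $y\in W^s(p)$, then $(b_{xy},q_{xy})$ is a tangency.

\begin{lem}\label{lem:moves}
Let $(b,q)$ be a tangency. Let $H$ be a chain transitive hyperbolic persistent set over $b$ which contains $p$ and a pair of twins. There are tangencies $(b',q')$ arbitrarily close to $(b,q)$, with $O(q')$ in an arbitrarily small neighborhood of $H\cup O(q)$, which have any one of the following properties:
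\begin{enumerate}
\item[(i)] $b'$ is disjoint from $b$;
\item[(ii)] $O(q')$ is arbitrarily close to the whole set $H\cup O(q)$;
\item[(iii)] $(b',q')$ is positive.
\end{enumerate}
\end{lem}

\begin{proof}
Take a horseshoe $\Lambda\supset H$ close to $H$, and slide $q$ with $x_*=y_*=p$ and $l$ even. Below, $n$ is large.

For (i), take $x=p$ and $y=F_b^{-n}h$, where $h\in\Lambda$ is homoclinic to $p$. The arcs $W^s_{\rm loc}(y)$ and $W^s_{\rm loc}(p)$ are disjoint. So near $q$ one stable arc lies strictly above the other, and the folded unstable arc cannot be tangent to both at the same parameter.

For (ii), make the same choice with the orbit of $h$ sufficiently dense in $\Lambda$. The orbit of $q_{xy}$ then follows that of $q$, and afterwards that of $h$.

For (iii), let $h^\pm\in\Gamma^u\cap\Gamma^s$ be the twins. Take $x=F_b^{2n}h^{\sigma}$ and $y=F_b^{-2n}h^{\sigma'}$ with $\sigma,\sigma'\in\{+,-\}$. In a chart at $q$, the side on which either arc lies relative to the other is the same for all four choices. Changing $\sigma$ reverses the co-orientation of $W^u_{\rm loc}(x)\subset\Gamma^u$ in the chart at $p$, since $\Gamma^s$ crosses it in the opposite direction. Likewise, changing $\sigma'$ reverses the co-orientation of $W^s_{\rm loc}(y)\subset\Gamma^s$. So one of the four tangencies is positive. All signs are constant in $t$, because $T$ is connected.
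\end{proof}

\section{Newhouse phenomenon}

In this section $(b,q)$ is a tangency with $|\lambda\mu|<1$ along $b$. All return times are even.

\subsection{Renormalization}\label{sec:renorm}

We recall the classical rescaling to the quadratic family \cite[Chapter 3]{PT}, in the form given by \eqref{eq:orbit}. Let $\zeta=\partial_2u_n(0,0)\asymp\mu^{-n}$. Reversing $\eta$, we may assume $\zeta>0$. Put
$$\eta=\zeta Y,\qquad\gamma=\frac{u_n(0,0)+v_n(0,0)-a}{\zeta^2},\qquad B=\frac{\partial_1v_n(0,0)}{\zeta}.$$
Then $|B|\asymp(\lambda\mu)^n$. For $\gamma\in[-1,3]$, the second formula has a unique small solution $a=a_n(t,\gamma)$. We have $\partial_\gamma a_n\ne0$, and $a_n\to0$ in $C^\infty$. When both adjacent return times equal $n$, equation \eqref{eq:orbit} reads
\begin{equation}\label{eq:resc}
Y_j^2=\gamma+\mathcal V(Y_{j-1},Y_j)+\mathcal U(Y_j,Y_{j+1}).
\end{equation}
Here $\mathcal U(Y,Y')=\zeta^{-2}\left(u_n(\zeta Y,\zeta Y')-u_n(0,0)\right)$, and $\mathcal V$ is defined in the same way from $v_n$. Given $\theta>0$, take $\eta_*$ small and $n$ large. By \eqref{eq:lim}, on the whole domain $|Y|,|Y'|\le\eta_*/\zeta$,
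\begin{equation}\label{eq:theta}
|\partial_2\mathcal U-1|,\ |\partial_1\mathcal U|,\ |\partial_2\mathcal V|,\ |B|\ \le\theta,\qquad|\partial_1\mathcal V-B|\le\theta|B| .
\end{equation}
On bounded sets, $\mathcal U\to Y'$ and $\mathcal V\to0$ in $C^\infty$. So, in the coordinates $(Y_{j-1},Y_j)$, the return map $R=F^{n+N}$ converges in $C^\infty$, jointly with $(t,\gamma)$, to
$$(Y_0,Y_1)\mapsto(Y_1,Y_1^2-\gamma).$$
The closure of any $F$-orbit with bounded $Y_j$ is close to $O(q)(t)$. Hyperbolic sets of the limit map and their invariant manifolds vary continuously under such perturbations \cite[Section 6.3 and Appendix 1]{PT}. For large $n$ this gives the following.
\begin{itemize}
\item[(R1)] For $\gamma=0$, the map $R$ has a sink near $(0,0)$.
\item[(R2)] For $\gamma$ near $2$, it has area-contracting saddles $\alpha$ near $(-1,-1)$ and $\beta$ near $(2,2)$. Their unstable eigenvalues are near $-2$ and $4$.
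\item[(R3)] Take a backward orbit of $Y\mapsto Y^2-2$ which starts at $Y_*\in(-2,2)$ and tends to $-1$, respectively $2$. It avoids $0$ at negative times. So it gives an arc of $W^u(\alpha)$, respectively $W^u(\beta)$, which converges to the parabola $Y_1=Y_0^2-\gamma$ near $Y_0=Y_*$. Each $Y_*$ has backward orbits of both kinds, given by the branches $\mp\sqrt{2+Y}$.
\item[(R4)] An arc of $W^s(\beta)$ converges to the line $Y_1=-\frac12(1+\sqrt{1+4\gamma})$. At $\gamma=2$ the parabola touches this line, and their speeds in $\gamma$ are $-1$ and $-\frac13$. So each arc of (R3) with $Y_*=0$ has a fold with $W^s(\beta)$ along a graph $\gamma=\gamma_n(t)$, where $\gamma_n\to2$ in $C^\infty$. In the original parameters this graph tends to $b$.
\end{itemize}

\subsection{Connections with the original saddle}

We solve the orbit equation by iterating square roots, as in the anti-integrable method \cite{AA}.

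\begin{lem}\label{lem:conn}
Let $(b,q)$ be positive. For large $n$, all $\gamma$ near $2$ and all $t\in T$, there is a transversal heteroclinic orbit from $\beta$ to $p$. There is another from $p$ to one of $\alpha,\beta$. Both are continuous in the parameters, and they can be taken in any given neighborhood of $O(q)$.
\end{lem}

\begin{proof}
Fix a small $\theta$ and let $|\gamma-2|\le\theta$. Take $\eta_*$ small, then $m$ large, then $n$ much larger. In particular, $u_m/u_m(0,0)$ and $v_m/v_m(0,0)$ are within $\theta$ of $1$.

\smallskip
\emph{From $\beta$ to $p$.} Use passages $j\le1$. The last return time is $m$ and all others are $n$. We must solve \eqref{eq:resc} for $j\le-1$, together with
$$\eta_0^2=u_m(\eta_0,\eta_1)+v_n(\eta_{-1},\eta_0)-a,\qquad\eta_1^2=v_m(\eta_0,\eta_1)-a .$$
Let $r_0=\sqrt{u_m(0,0)}/\zeta$, which is large, and let $r_j=\sqrt{r_{j+1}}$ for $j<0$. Consider the sequences with
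$$\frac{\eta_0}{\sqrt{u_m(0,0)}},\ \frac{\eta_1}{\sqrt{v_m(0,0)}}\in[\tfrac34,\tfrac54],\qquad\frac{Y_j}{r_j}\in[\tfrac34,3]\quad(j\le-1).$$
By \eqref{eq:theta}, the right side of \eqref{eq:resc} is $2+Y_{j+1}+O(\theta r_j^2)$, and $2+Y_{j+1}\in[\frac34,5]\,r_j^2$. So taking the positive square root of each right side maps this set of sequences into itself.

\smallskip
\emph{From $p$ to $\alpha$ or $\beta$.} Use passages $j\ge-1$. The first return time is $m$ and all others are $n$. We must solve \eqref{eq:resc} for $j\ge1$, together with
$$\eta_{-1}^2=u_m(\eta_{-1},\eta_0)-a,\qquad\eta_0^2=v_m(\eta_{-1},\eta_0)+u_n(\eta_0,\eta_1)-a .$$
Let $\sigma$ be the sign of $B$. Put $\kappa=3$ if $\sigma=1$, and $\kappa=\frac54$ if $\sigma=-1$. Let $r_0=\sqrt{v_m(0,0)}/\zeta$ and $r_j=\sqrt{1+|B|r_{j-1}}$ for $j>0$. Consider the sequences with
$$\frac{\eta_{-1}}{\sqrt{u_m(0,0)}},\ \frac{\sigma\eta_0}{\sqrt{v_m(0,0)}}\in[\tfrac34,\tfrac54],\qquad\frac{\sigma Y_j}{r_j}\in[\tfrac34,\kappa]\quad(j\ge1).$$
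We have $BY_{j-1}\in[\frac34,\kappa](r_j^2-1)$ and $1\le r_{j+1}\le1+\theta r_j$. Up to $O(\theta r_j^2)$, the right side of \eqref{eq:resc} therefore lies in
$$2+\sigma[\tfrac34,\kappa]+[\tfrac34,\kappa](r_j^2-1).$$
This interval is contained in $[\frac34,5]\,r_j^2$ if $\sigma=1$, and equals $[\frac34,\frac54]\,r_j^2$ if $\sigma=-1$. So taking square roots with the prescribed signs again maps the set into itself.

\smallskip
\emph{Conclusion.} In both cases $1\le r_j\le r_0$, so all $\eta_j$ are small when $m$ is large. The square root map is a contraction in the norm $\sup|\eta_j|$. Indeed, in \eqref{eq:resc} its Lipschitz constant is at most $(1+O(\theta))/(2\cdot\frac34)<1$, and in the other two equations it is small. Thus there is a unique solution, and it is continuous in the parameters.

As $|j|\to\infty$, the numbers $r_j$ converge uniformly to a limit $1+O(\theta)$. So the constant solution $\beta$, or $\alpha$ in the second case with $\sigma=-1$, satisfies our bounds for large $|j|$. By the contraction estimate, $Y_j$ converges to it exponentially. If the intersection were not transversal, a common tangent vector would give a non-zero bounded solution of the linearized equations. The contraction excludes this.
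\end{proof}

\subsection{Thickness}

A Cantor set in a line has \emph{thickness at least $\tau$} if its gaps can be removed one at a time from its convex hull so that, at each step, both intervals left next to the gap are at least $\tau$ times as long as the gap. We use three classical facts; see \cite{N2} and \cite[Chapter 4, Section 6.1, Appendix 1]{PT}.
\begin{itemize}
\item[(T1)] Suppose the product of the thicknesses of two Cantor sets exceeds $1$, and their convex hulls overlap with neither containing the other. Then the sets intersect.
\item[(T2)] Let $K\ni p$ be a horseshoe of a smooth surface diffeomorphism. By bounded distortion, the small cylinders of $K\cap W^s_{\rm loc}(p)$ around $p$ have thickness at least some $\tau_0>0$, uniformly for nearby maps.
\item[(T3)] The local stable and unstable laminations of such a horseshoe extend to foliations with $C^1$ tangent line fields, which depend continuously on the map. Near a quadratic tangency between iterates of two leaves, the tangencies of the iterated foliations form a $C^1$ curve transversal to both. This curve also depends continuously on the map.
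\end{itemize}
The next lemma is essentially \cite[Sections 6.2 and 6.3]{PT}.

\begin{lem}\label{lem:thick}
Let $\tau>0$. For large $n$, $\gamma$ near $2$ and $t\in T$, the map $R$ has a transitive hyperbolic Cantor set $L\ni\alpha$ which moves continuously with $(t,\gamma)$. Its rescaled coordinates are bounded. The small cylinders of $L\cap W^u_{\rm loc}(\alpha)$ around $\alpha$ have thickness at least $\tau$.
\end{lem}

\begin{proof}
For $k\ge4$, let $E$ be the set of $\vartheta\in(0,1)$ whose binary expansion has no $k$ consecutive equal digits. The substitution $Y=2\cos2\pi\vartheta$ turns $Y^2-2$ into doubling modulo $\vartheta\sim-\vartheta$. It sends $E$ to a transitive expanding Cantor set which contains $-1$ and avoids $0,\pm2$. Let $L$ be the continuation of its natural extension.

Suppose that a cylinder of $E$ splits at the $j$-th digit. The gap has length $2^{1-j}/(2^k-1)$, and the hull of each part has length at least $2^{-j-2}$. So every cylinder of $E$ has thickness at least $2^{k-4}$.

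The local unstable manifolds of $L$ are graphs over $\vartheta(Y_1)$ with bounded $C^2$ norm. The map $R$ acts on them with derivative $\pm2+o(1)$ and second derivative $o(1)$, as $n\to\infty$ and $\gamma\to2$. So the distortion of all its iterates along them is $1+o(1)$. Each small cylinder is mapped by an iterate onto a cylinder of fixed depth, where the ratios above converge to those of $E$. Hence the thickness is at least $2^{k-5}$, and it suffices to take $k$ large.
\end{proof}

\subsection{Sinks on a long graph of tangencies}

\begin{prop}\label{prop:sink}
Let $(b,q)$ be a positive tangency with $|\lambda\mu|<1$ along $b$, and let $t_*\in T$. There is a tangency $(b',q')$ such that $F_{t_*,b'(t_*)}$ has a sink. One can take $b'$, $O(q')$ and the orbit of the sink arbitrarily close to $b$, $O(q)$ and $O(q)(t_*)$, respectively.
\end{prop}

\begin{proof}
Lemmas \ref{lem:twins} and \ref{lem:horse} give a horseshoe $K\ni p$ over $b$, close to $O(q)$. Let $\tau_0$ be given by (T2) at $(t_*,b(t_*))$. Apply Lemma \ref{lem:thick} with $\tau>1/\tau_0$, and take $n$ large.

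\smallskip
\textbf{Step 1: a horseshoe containing $K$ and $L$.} Apply (R3) to two backward orbits of $0$ which tend to $-1$, one through $\sqrt2$ and one through $-\sqrt2$. We get two arcs of $W^u(\alpha)$ near the vertex of the parabola. They are disjoint, because their preimages are. So one of them lies above the other for all $t$ and all $\gamma$ near $2$.

Let $b_1$ be the graph along which the upper arc has its fold $q_1$ with $W^s(\beta)$; see (R4). Along $b_1$ the lower arc crosses $W^s(\beta)$ transversally at exactly two points. This gives a connection from $\alpha$ to $\beta$ for every $t$. A transversal connection from $\beta$ to $\alpha$ is given by (R3) with $Y_*=1$, since an arc of $W^s(\alpha)$ is close to the line $Y_1=-1$.

Take the union of the $F$-orbits of $K$, $L$, $\beta$, these two connections, and those of Lemma \ref{lem:conn}. It is a chain transitive hyperbolic persistent set over $b_1$, in a small neighborhood of $O(q)$. Enlarge it to a horseshoe $\Lambda$ by Lemma \ref{lem:horse}. This horseshoe is mixing, since it contains the fixed point $p$.

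Slide the fold $q_1$. We get folds $(b_{xy},q_{xy})$ for $(x,y)$ in a small open neighborhood $\mathcal N$ of $(\alpha,\beta)$ in $\Lambda^2$. All the graphs $b_{xy}$ are close to $b$, and all the orbit closures of the $q_{xy}$ are close to $O(q)$.

\smallskip
\textbf{Step 2: the values $b_{xy}(t_*)$ fill an interval.} Choose $(x_0,y_0)\in\mathcal N$ with $x_0\in W^u(p)$ and $y_0\in W^s(\alpha)$. Fix $t=t_*$, and let $a$ range over a small compact interval $J$ centered at $b_{x_0y_0}(t_*)$. Let $\Theta_a$ be the curve of tangencies given by (T3) near $q_{x_0y_0}(t_*)$.

Unstable holonomies and a fixed iterate map a neighborhood of $p$ in $W^s_{\rm loc}(p)$ into $W^s_{\rm loc}(x_0)$, and from there into $\Theta_a$. Similarly, stable holonomies map a neighborhood of $\alpha$ in $W^u_{\rm loc}(\alpha)$ into $W^u_{\rm loc}(y_0)$, and from there into $\Theta_a$. Both compositions are $C^1$ embeddings which depend continuously on $a$.

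Let $K_a,L_a\subset\Theta_a$ be the images of small cylinders of $K$ around $p$ and of $L$ around $\alpha$. If the cylinders are small enough, the embeddings are almost affine on them. Then the product of the thicknesses of $K_a$ and $L_a$ exceeds $1$ for all $a\in J$. Moreover, by local product structure, a point of $K_a\cap L_a$ is a tangency between the arcs of some pair $(x,y)\in\mathcal N$. In that case $a=b_{xy}(t_*)$.

Since $q_{x_0y_0}$ opens with non-zero speed, the images of $p$ and $\alpha$ appear in opposite orders on $\Theta_a$ at the two ends of $J$. For small cylinders, so do the hulls of $K_a$ and $L_a$. Orient $\Theta_a$ so that $K_a$ comes first at the left end of $J$. Just after the last $a$ with $\max K_a\le\min L_a$, we have
$$\min K_a<\min L_a<\max K_a<\max L_a .$$
By (T1), the set $\{b_{xy}(t_*):(x,y)\in\mathcal N\}$ contains an open interval $I$.

\smallskip
\textbf{Step 3: the sink.} Pairs of points homoclinic to $p$ are dense in $\mathcal N$. They give tangencies whose values $b_{xy}(t_*)$ are dense in $I$. Apply (R1) to one of these tangencies with value in $I$. We obtain an open interval $I'\subset I$ on which $F_{t_*,a}$ has a sink with orbit close to $O(q)(t_*)$. By density, another of these tangencies has its value in $I'$. Take it as $(b',q')$.
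\end{proof}

\section{The induction step}

Fix $\rho$ as in Theorem B and one of the cases (U), (E). Shrinking $a_0$, assume that $|\mu|>\rho$ on $\mathcal P$. Under the hypothesis of Theorem C, which we call the \emph{dissipative case}, assume also that $|\lambda\mu|<1$ on $\mathcal P$. Fix a sequence $(t_g)$ which visits each non-empty open subset of $T$ infinitely often.

\begin{defin}
A \emph{configuration} $(b,q,H,z)$ consists of:
\begin{itemize}
\item a tangency $(b,q)$;
\item a hyperbolic persistent set $H$ over $b$ which contains $p$ and a pair of twins, and which consists of $p$ and finitely many homoclinic orbits in case (U), or is a horseshoe in case (E);
\item a section $z\in H$, homoclinic to $p$, with
\begin{equation}\label{eq:CE}
\big\|DF^s_{t,b(t)}|E^u_{z(t)}\big\|>C\rho^s\qquad\text{for all }s\ge0,\ t\in T.
\end{equation}
\end{itemize}
We put $X=H\cup O(q)$. A \emph{successor} is a configuration $(b',q',H',z')$ such that $H$ continues to $b'$ and its continuation lies in $H'$.
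\end{defin}

Proposition \ref{prop:start} and Lemma \ref{lem:horse} provide a first configuration, with $z$ one of the twins and $C>0$ small. From now on $C$ is fixed.

The set $X$ is persistent, because the tangent orbit cannot meet $H(t)$. Condition \eqref{eq:CE} survives continuation to nearby graphs. Indeed, for some $c>0$ and $\rho_1>\rho$ the left side stays above $c\rho_1^s$, so only finitely many $s$ matter.

We compare configurations through the triples $(b,X,z)$. These lie in the complete metric space
$$\mathcal E=C^\infty(T)\times\{\text{non-empty compact subsets of }\mathcal S\}\times\mathcal S.$$

\begin{prop}\label{prop:step}
Let $g\ge1$. Every configuration has two arbitrarily close successors with disjoint graphs, each of which satisfies:
\begin{enumerate}
\item[(a)] $H'$ contains distinct sections $h^\pm$ with $\sup_j\dist(F_{b'}^jh^+,F_{b'}^jh^-)<1/g$;
\item[(b)] for some $s'$, the set $\{F_{b'}^sz':g\le s\le s'\}$ is at distance less than $1/g$ from $X'$;
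\item[(c)] in the dissipative case, $F_{t_g,b'(t_g)}$ has a sink whose orbit is at distance less than $1/g$ from $X'(t_g)$.
\end{enumerate}
\end{prop}

\begin{proof}
In Lemma \ref{lem:moves} and Proposition \ref{prop:sink} we may carry $H$ and $z$ along by continuation. So both results produce arbitrarily close successors. By Lemma \ref{lem:moves}(i) it suffices to construct one successor satisfying (a)--(c). We make a sequence of changes, each small enough to preserve what has been achieved.

First make $O(q)$ very close to $X$, by Lemma \ref{lem:moves}(ii). In the dissipative case, make the tangency positive by Lemma \ref{lem:moves}(iii), and apply Proposition \ref{prop:sink} with $t_*=t_g$. This gives (c).

Next make the tangency positive again, and add to $H$ the orbits of the twins of Lemma \ref{lem:twins}. This gives (a) and makes $H$ very close to $X$. Let $\Lambda\supset H$ be a horseshoe very close to $H$.

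Choose $h\in\Lambda$ homoclinic to $p$, with orbit very dense in $\Lambda$. Let $z_n\in\Lambda$ have the following itinerary. It follows $z$ until it has made $n$ steps of the final stay of $z$ near $p$. It then follows the excursion of $h$ away from $p$, and remains near $p$ afterwards. Thus $z_n$ is homoclinic to $p$, and $z_n\to z$.

Take $\rho_1>\rho$ and a neighborhood of $p$ in $\Lambda$ on which $\|DF|E^u\|>\rho_1$ for all $t$. The number of iterates of $z_n$ outside this neighborhood is bounded independently of $n$. Hence $\|DF^s|E^u_{z_n(t)}\|\ge c\rho_1^s$, with $c>0$ independent of $n$ and $t$. This gives \eqref{eq:CE} for all $s$ beyond some $s_0$ independent of $n$. For $s\le s_0$ it holds by continuity, when $n$ is large.

Put $z'=z_n$. Let $H'=H\cup\Orb(z')$ in case (U), and $H'=\Lambda$ in case (E). Then (b) holds too.
\end{proof}

The next lemma will identify the manifolds of stability.

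\begin{lem}\label{lem:barrier}
Fix a configuration and a sufficiently small $\delta>0$. The following holds for every non-expansive persistent set $\bA$ over a graph $\ell$, with $(\ell,\bA)$ close enough to $(b,X)$. If a fibre of $\bA$ has a continuation over a connected set $W$, then $|a-b(t)|<\delta$ on $W$.
\end{lem}

\begin{proof}
For $w$ near $b$, let $X(w)$ be the union of the continuation of $H$ and the at most two homoclinic orbits which come from the fold $q$. For $w\notin b$ these orbits are transversal, and $X(w)$ is hyperbolic. So the compact set
$$\{(w,y):|a-b(t)|=\delta,\ y\in X(w)\}$$
has an open neighborhood $\mathcal W$ in each fibre of which all compact invariant sets are hyperbolic.

There is $\epsilon>0$ with the following property for all small $\delta$. Suppose that $|a-b(t)|\le\delta$, $x\in X$, and
\begin{equation}\label{eq:shadow}
\dist\big(F_w^jy,(F_b^jx)(t)\big)\le\epsilon\qquad\text{for all }j\in\mathbb Z .
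\end{equation}
Then $y\in X(w)$ and $\dist(y,x(t))\le\epsilon/2$. For $x\in H$ this is the uniqueness of the hyperbolic continuation. For $x=q$, the orbit of $y$ stays near $p$ for large $|j|$, so $y$ lies on both arcs of the fold. The orbits of these intersection points converge uniformly to that of $q(t)$ as $\delta\to0$. This covers the iterates of $q$ as well.

Fix $\delta$, and replace $(b,X)$ by $(\ell,\bA)$ in \eqref{eq:shadow}, still with $|a-b(t)|\le\delta$. If $(\ell,\bA)$ is close enough to $(b,X)$, then
\begin{equation}\label{eq:improve}
\dist(y,x(t))\le3\epsilon/4,\qquad\text{and}\qquad(w,y)\in\mathcal W\ \text{ if }|a-b(t)|=\delta .
\end{equation}
Otherwise a subsequence of counterexamples $(w,x,y)$ would converge. Passing to the limit for each fixed $j$ would contradict the previous paragraph.

Identify the given fibre with $\bA$, and let $h_w:\bA\to\mathcal M$ be the continuation. The set
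$$W'=\Big\{w\in W:|a-b(t)|\le\delta,\ \max_{x\in\bA}\dist(h_w(x),x(t))\le\epsilon\Big\}$$
is closed in $W$ and contains the base point. For $w\in W'$, \eqref{eq:improve} applies to each $y=h_w(x)$. So the second inequality defining $W'$ is strict. The first is strict too: otherwise $h_w(\bA)$ would be hyperbolic, hence expansive, and expansiveness is invariant under conjugacy. Thus $W'$ is also open in $W$, and $W'=W$.
\end{proof}

\section{The lamination and the invariant Cantor set}

\subsection{The lamination}

Starting from the first configuration, apply Proposition \ref{prop:step} repeatedly. We get configurations $(b_\omega,q_\omega,H_\omega,z_\omega)$ indexed by finite binary words $\omega$. Those of length $g\geq1$ satisfy (a)--(c) for that $g$.

Before constructing the two successors of $\omega$, choose a closed ball $\mathcal B_\omega\subset\mathcal E$ centered at $(b_\omega,X_\omega,z_\omega)$, of radius less than $2^{-g}$. It is taken inside the ball of the predecessor, and the two successors are taken in its interior. Choose the balls so small that every graph occurring in $\mathcal B_{\omega0}$ is disjoint from every graph occurring in $\mathcal B_{\omega1}$. We also require that every $(\ell,\bA,c)\in\mathcal B_\omega$ with $F_\ell\bA=\bA$ satisfies the following.
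\begin{enumerate}
\item $H_\omega$ continues to $\ell$, and (a) holds for its continuation.
\item Properties (b) and (c) hold with $(\ell,\bA,c)$ in place of $(b',X',z')$.
\item $\bA$ is a finite union of compact sets of diameter less than $1/g$, whose fibres are pairwise disjoint for each $t$.
\item $(\ell,\bA)$ is close enough for Lemma \ref{lem:barrier}, applied with some $\delta_\omega<1/g$.
\item In case (U), every invariant probability $\nu$ on a fibre of $\bA$ satisfies $\int\dist(\cdot,p)\,d\nu<1/g$.
\end{enumerate}
Conditions 1--4 hold near the center of the ball. So does condition 5, because $\delta_p$ is the only invariant probability on $X_\omega(t)$, and limits of invariant measures are invariant.

Each infinite word determines a limit $(\ell,\bA,c)\in\mathcal E$, with $F_\ell\bA=\bA$ and $c\in\bA$. The limit depends continuously on the word, and different words give disjoint graphs. So the union $\mathfrak L$ of the graphs $\ell$ is homeomorphic to $T\times\{0,1\}^{\mathbb N}$, and its leaves are $C^\infty$. For $f=F_{t,\ell(t)}$ put
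$$A(f)=\bA(t),\qquad c_f=c(t).$$
Both are continuous in $f\in\mathfrak L$.

\subsection{Topology and stability}

We now prove Theorem A. Fix an infinite word, and write $b_g,H_g,z_g$ for the objects along it. The continuations of the $H_g$ to $\ell$ form an increasing sequence of subsets of $\bA$. By (b), their union is dense. In particular, $A(f)$ contains $p$ and transversal homoclinic orbits.

By condition 3, $\bA$ is totally disconnected and distinct sections of $\bA$ never meet. So $\bA$ is a persistent set, and $x(t)\mapsto x(\tilde t\,)$ is a continuation of $A(f)$ over $\ell$. It preserves the marked point $c_f$.

By condition 1, $A(f)$ is not expansive. By condition 2, $\omega(c_f)=A(f)$. An isolated point of $A(f)$ would be visited twice by the orbit of $c_f$, and $A(f)$ would be finite. So $A(f)$ is a Cantor set.

Suppose that $A(f)$ has a continuation over a connected set $W$. By condition 4, $|a-b_g(t)|<1/g$ on $W$ for all $g$. Hence $W\subset\ell$, and $\ell$ is the manifold of stability.

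\subsection{Invariant measures}

In case (U), condition 5 shows that $\delta_p$ is the only invariant probability.

In case (E), the $H_g$ are increasing mixing horseshoes with dense union. So $A(f)$ is topologically mixing and has dense periodic points. The measure comes from a Baire argument in the manner of Sigmund \cite{S}.

Choose a clopen partition $\mathcal Q$ of $A(f)$ which is generating on $H_1$, and a number $0<h_0<h_{\rm top}(H_1)$. The entropy $h(\nu,\mathcal Q)$ is affine and upper semicontinuous in $\nu$. Let $\mathcal D$ be the set of invariant probabilities which are carried by some $H_g$ and satisfy $h(\nu,\mathcal Q)>h_0$. It is not empty.

Ergodic measures are dense in $\mathcal D$. To see this, take $\nu\in\mathcal D$. After a small convex perturbation, we may assume that its support is all of some $H_g$. Its Markov approximations $\nu_k$ on $H_g$ are then ergodic, converge to $\nu$, and satisfy $h(\nu_k)\ge h(\nu)$. Let $\mathcal R$ be a generating clopen partition of $H_g$ which refines $\mathcal Q$. On the invariant measures of $H_g$, the function
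$$h(\nu)-h(\nu,\mathcal Q)=\inf_n\frac1nH_\nu\Big(\bigvee_{i<n}f^{-i}\mathcal R\ \Big|\ \bigvee_{i<n}f^{-i}\mathcal Q\Big)$$
is upper semicontinuous. Hence $\liminf h(\nu_k,\mathcal Q)\ge h(\nu,\mathcal Q)>h_0$, and $\nu_k\in\mathcal D$ for large $k$.

So the ergodic measures form a dense $G_\delta$ subset of $\overline{\mathcal D}$. The measures which charge a given non-empty open subset of $A(f)$ form an open and dense subset, since a small periodic component can be added. By Baire's theorem, $\overline{\mathcal D}$ contains an ergodic measure with support $A(f)$. Its entropy is at least $h_0$, by upper semicontinuity of $h(\cdot,\mathcal Q)$. Ruelle's inequality for $f$ and $f^{-1}$ shows that it has one positive and one negative Lyapunov exponent. Theorem A is proved. \qed

\section{Collet--Eckmann points and Newhouse points}

\begin{proof}[Proof of Theorem B]
Only the growth estimate remains. Fix $t$, and let $v$ be a limit point of unit vectors in $E^u_{z_g(t)}$. Since $b_g(t)\to\ell(t)$ and $z_g(t)\to c_f$, we can pass to the limit in \eqref{eq:CE} for each fixed $s$. This gives $|Df^s_{c_f}v|\ge C\rho^s$.
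\end{proof}

\begin{proof}[Proof of Theorem C]
Fix a leaf $\ell$. Let $G_g$ be the set of $t$ for which $F_{t,\ell(t)}$ has a sink whose orbit is at distance less than $1/g$ from $\bA(t)$. It is open. By condition 2 it contains $t_k$ for all $k\ge g$, so it is dense. For $t\in\bigcap_gG_g$ there are sinks whose orbits converge to $\bA(t)$. Their periods tend to infinity, because $\bA(t)$ is infinite.
\end{proof}

For Theorem D we change the saddle at every step. The use of nested renormalizations to produce minimal sets among infinitely many attractors is familiar from the $C^1$-generic setting in higher dimension \cite{BD}.

\begin{proof}[Proof of Theorem D]
Fix $t$, so that $d=0$. Call a pair $(a,X)$ \emph{admissible} if $X$ is the closure of the $F_a$-orbit of a homoclinic fold of an area-contracting periodic saddle. The original tangency is admissible. We claim that, for each $g$, every admissible pair has arbitrarily close admissible pairs $(a',X')$ such that:
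\begin{enumerate}
\item[(i)] $F_{a'}$ has a sink whose orbit is at distance less than $1/g$ from $X'$;
\item[(ii)] for some $s$, every orbit segment of length $s$ in $X'$ is at distance less than $1/g$ from $X'$;
\item[(iii)] for some $s$, $\|DF^s_{a'}\|<e^{s/g}$ on $X'$;
\item[(iv)] $X'$ has a finite partition into at least $g$ non-empty compact sets of diameter less than $1/g$.
\end{enumerate}

Let $F^k$ fix the saddle. Apply to the family $F^k$, in this order, Proposition \ref{prop:start}, Lemma \ref{lem:moves}(iii) with $H$ the orbit closure of the twins, and Proposition \ref{prop:sink}. We get an admissible pair close to $(a,X)$, together with a sink whose orbit is close to $X$.

Renormalize this new tangency as in Subsection \ref{sec:renorm}. By (R2)--(R4), the saddle $\beta$ contracts area and has a homoclinic fold. Let $(a',X')$ be the corresponding pair. For large $n$ it is close to $(a,X)$ and the sink persists, so (i) holds.

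Every orbit in $X'$ goes once around the previous tangent orbit in each $k(n+N)$ iterates. This gives (ii). The largest Lyapunov exponent of $\beta$ under $F_{a'}$ is at most $(\log5)/(k(n+N))$, which is less than $1/g$ for large $n$. Orbits in $X'$ spend a bounded time outside any neighborhood of the orbit of $\beta$, so (iii) follows. Finally, (iv) holds because $X'$ is compact and countably infinite. The claim is proved.

Conditions (i)--(iv) are open in $(a',X')$. Apply the claim for $g=1,2,\dots$, inside nested closed balls on which the conditions already obtained hold. The pairs converge to a pair $(a,A)$, with $A$ invariant under $f=F_a$, which satisfies (i)--(iv) for every $g$.

By (ii) and (iv), $A$ is a minimal Cantor set. By (i) it is a Hausdorff limit of sink orbits. By (iii) and submultiplicativity,
$$\limsup_{s\to\infty}\frac1s\log\max_{x\in A}\|Df^s_x\|\le\frac1g$$
for every $g$.
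\end{proof}

\end{document}
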